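\documentclass[12pt]{amsart}
\usepackage{mathrsfs,amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\sort}{{\rm sort}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\Fn}{{\rm Fn}}
\newcommand{\id}{{\rm id}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\bfc}{{\mathbf c}}
\newcommand{\bfp}{{\mathbf p}}
\newcommand{\gA}{{\mathfrak A}}
\newcommand{\gB}{{\mathfrak B}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
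\newcommand{\rest}{{\restriction}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that definability forces naturality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short, self-contained proof of a theorem of Asgharzadeh, Golshani and Shelah: a uni-construction problem without a lifting has no $\chi$-solution in some forcing extension. The lifting is read off from two commuting shifts of a Cohen generic function. We then apply the same argument to Easton's model, where every uniformisable construction turns out to be natural, and not only weakly natural. Finally, we observe that the uniformity statement of the same authors is independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Many constructions in algebra attach to a structure $\gA$ a larger structure $\gB$, which is specified only up to isomorphism over $\gA$. Such a construction is \emph{natural} if the restriction map
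\[
\varphi:\Aut(\gB)\twoheadrightarrow\Aut(\gA)
\]
has a \emph{lifting}, that is, a right inverse which is a homomorphism. It is \emph{uniformisable} if a formula of set theory selects one $\gB$ for each $\gA$.

The comparison of these notions goes back to Hodges and Shelah. By \cite[Theorem 3]{HS1}, a natural construction on a set of isomorphism types is uniformisable with parameters. In the other direction, \cite[Theorem 5.1]{HS2} provides a Cohen extension in which uniformisable constructions, with restrictions on size and parameters, are \emph{weakly natural}. Here one only gets a section of $\varphi$ which is multiplicative modulo the center of $\Aut(\gB)$.

Asgharzadeh, Golshani and Shelah \cite{AGS} call a construction on one isomorphism type a \emph{uni-construction problem}, and a uniformisation with a parameter in $\cH(\chi)$ a \emph{$\chi$-solution}. We recall the definitions in \S 2. In \S 3, we give a new proof of their first main result \cite[Theorems 1.2 and 3.14]{AGS}, which concerns true liftings.

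\begin{theorem}\label{main}
Suppose that the uni-construction problem $\bfc$ admits no lifting. Then for every cardinal $\chi$ there is a forcing extension in which $\bfc$ has no $\chi$-solution.
\end{theorem}

The argument in \cite{AGS} enlarges $\Aut(\gB)$ to a centerless group, realizes that group by a three-sorted model, and then applies both theorems of Hodges and Shelah quoted above. None of these steps is needed here. We use only the closure, the chain condition and the homogeneity of Cohen forcing. A solution, applied to a generic copy of $\gA$, gives sections $\alpha,\beta,\gamma$ of $\varphi$ with
\[
\alpha(g)\beta(h)=\beta(1)\gamma(gh).
\]
This is Pexider's functional equation, and it says at once that $h\mapsto\beta(h)\beta(1)^{-1}$ is a lifting. The center never appears.

The closest earlier work is \cite{HS2}. From it we take the plan of forming a generic copy of $\gA$, naming an isomorphism onto the selected extension, and moving this name by automorphisms of the forcing, including those which apply different elements of $\Aut(\gA)$ at different coordinates. The way we cut and paste generic functions is inspired by the rigidity of continuous cocycles over shifts; see Schmidt \cite{Sch}, Chung and Jiang \cite{CJ}, and Cohen \cite{Co}. No result of these papers is used. The new step is Proposition \ref{key}.

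The remaining sections are applications, and are not needed for Theorem \ref{main}. The restrictions in \cite[Theorem 5.1]{HS2} are addressed in \cite[Theorem 4.4]{AGS}, where the conclusion is still weak naturality. Whether one can obtain naturality was left open in \S 2 of the arXiv version of \cite{HS2}. In \S 4, we do so by an Easton product, a type of forcing already used in this subject by Friedman \cite{Fr}.

\begin{theorem}\label{global}
Assume {\rm GCH}. There is a class generic extension, preserving {\rm GCH} and cofinalities, in which every weak uni-construction problem with a solution definable from a set parameter has a lifting.
\end{theorem}

The third result stated in \cite{AGS}, Theorem 1.5 there, asserts that natural constructions can be uniformised without new parameters. We do not reprove it. In \S 5, we use a device of Hodges and Shelah to show that it fails in the extensions constructed here.

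Our references for forcing are the books of Jech \cite{Je} and Kunen \cite{Ku}.

\section{Uni-construction problems and their solutions}

In this section we fix the terminology, following \cite[\S 2]{AGS}. Vocabularies may have any cardinality. If $\gB$ is a two-sorted model, then $\sort_1(\gB)$ is its first sort, with the relations, functions and constants which involve that sort alone. The unit of a multiplicative group is written $1$.

\begin{definition}
Let $\gB$ be a two-sorted model, and put
\[
\gA=\sort_1(\gB),\qquad H=\Aut(\gB),\qquad G=\Aut(\gA).
\]
Let $\varphi:H\to G$ be the restriction homomorphism.
\begin{enumerate}
\item[(a)] If $\varphi$ is onto, then $\bfc=\langle\gB,\gA,H,G,\varphi\rangle$ is a \emph{weak uni-construction problem}.
\item[(b)] A \emph{lifting} of $\bfc$ is a homomorphism $\psi:G\to H$ with $\varphi\circ\psi=\id_G$.
\end{enumerate}
\end{definition}

A \emph{uni-construction problem} carries in addition a section of $\varphi$ which preserves the unit and inverses and is multiplicative modulo the center of $H$. We never use this section, so we work with weak problems throughout.

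\begin{definition}\label{sol}
A \emph{solution} of $\bfc$ is a class function $F$, defined on all models $\gA'\cong\gA$, such that
\[
F(\gA')\cong\gB\quad\text{and}\quad\sort_1(F(\gA'))=\gA'.
\]
It is a \emph{$\chi$-solution} if it is definable from a parameter in $\cH(\chi)$, the collection of sets whose transitive closure has size less than $\chi$.
\end{definition}

\begin{remark}
Definition \ref{sol} is uniformisation in the sense of \cite{HS2}. In \cite[Definition 2.12]{AGS} the requirement is written as $F(\sort_1(\gB'))=\gB'$ for $\gB'\cong\gB$. Any such $F$ satisfies Definition \ref{sol}, so our non-existence results cover that wording too.
\end{remark}

\section{From solutions to liftings}

This section contains the whole proof of Theorem \ref{main}. As usual, we speak of generic objects over $V$ as if $V$ were a countable transitive model. We write $\Fn(I,J,\lambda^+)$ for the set of partial functions from $I$ to $J$ of size at most $\lambda$, ordered by reverse inclusion.

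\begin{hypothesis}\label{hyp}
We fix:
\begin{enumerate}
\item[(a)] a weak uni-construction problem $\bfc=\langle\gB,\gA,H,G,\varphi\rangle$;
\item[(b)] an infinite cardinal $\lambda\geq|\gB|,|H|$;
\item[(c)] an abelian group $(\Lambda,+)$ of size $(2^\lambda)^+$;
\item[(d)] the forcing notion $\bbP=\Fn(\Lambda,G,\lambda^+)$.
\end{enumerate}
\end{hypothesis}

\begin{notation}
We identify a generic filter with its union $x:\Lambda\to G$. For $k\in\Lambda$, and for a \emph{multiplier} $t:\Lambda\to G$ in $V$, put
\[
(kx)(i)=x(k+i),\qquad (xt)(i)=x(i)t(i).
\]
The same formulas define automorphisms of $\bbP$. Hence $kx$ and $xt$ are generic, and $V[kx]=V[xt]=V[x]$. We regard each $g\in G$ as a constant multiplier. Shifts commute with each other and with constant multipliers, so we may write $kxg$.
\end{notation}

\begin{fact}\label{basic}
\begin{enumerate}
\item[(a)] The intersection of $\lambda$ dense open subsets of $\bbP$ is dense, and $\bbP$ adds no $\lambda$-sequences of ground model elements.
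\item[(b)] Every antichain of $\bbP$ has size at most $2^\lambda$.
\item[(c)] A statement with ground model parameters which is forced by some condition is forced by all conditions.
\end{enumerate}
\end{fact}

Indeed, (a) holds because $\bbP$ is $\lambda^+$-closed, and (b) is the usual $\Delta$-system bound \cite[Lemma VII.6.10]{Ku}. Clause (c) holds because any condition can be shifted off the domain of any other. By (a), the groups $\Aut(\gA)$ and $\Aut(\gB)$ do not change in $V[x]$.

We first define a copy of $\gA$ which does not distinguish $x$ from $kxg$.

\begin{lemma}\label{copy}
For generic $x$ and $a\in\gA$, let
\[
e_x(a)=\{(kxg,\,g^{-1}(a)):k\in\Lambda,\ g\in G\}.
\]
Then $e_x$ is injective, and $e_{lxh}=e_x\circ h$ for all $l\in\Lambda$ and $h\in G$. Consequently, if $\gA_x$ is the model for which $e_x:\gA\to\gA_x$ is an isomorphism, then $\gA_{lxh}=\gA_x$.
\end{lemma}

\begin{proof}
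Suppose $e_x(a)=e_x(b)$. Then $(x,a)=(kxg,g^{-1}(b))$ for some $k$ and $g$. By density, there is $i$ with $x(i)=x(k+i)=1$. Evaluating $x=kxg$ at $i$ gives $g=1$, so $a=b$. Next, the substitution $k'=k+l$, $g'=hg$ gives
\[
e_{lxh}(a)=\{(k'xg',\,(g')^{-1}(h(a))):k'\in\Lambda,\ g'\in G\}=e_x(h(a)).
\]
The last assertion follows, since $h$ is an automorphism of $\gA$.
\end{proof}

\begin{lemma}\label{cocycle}
Suppose that some $\bbP$-extension has a solution of $\bfc$ definable from a parameter in $V$. Then there are names $\langle\dot c_k:k\in\Lambda\rangle$ for ground model functions from $G$ to $H$ with the following properties. Writing $c_k(x,\cdot)$ for the value of $\dot c_k$ at a generic $x$, we have $\varphi(c_k(x,g))=g$ and
\begin{equation}\label{square}
c_l(x,g)\,c_k(lxg,h)=c_k(x,1)\,c_l(kx,gh)
\end{equation}
for all generic $x$, all $k,l\in\Lambda$ and all $g,h\in G$.
\end{lemma}

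\begin{proof}
By Fact \ref{basic}(c), the same formula and parameter define a solution $F$ in every $V[x]$. There is an isomorphism from $\gB$ onto $F(\gA_x)$. As $\varphi$ is onto, we can compose it with an element of $H$ so that it extends $e_x$. By the maximal principle, there is one name $\dot f$ whose value at each generic $x$ is an isomorphism
\[
f_x:\gB\longrightarrow F(\gA_x)\quad\text{extending }e_x.
\]
Since $V[kxg]=V[x]$ and $\gA_{kxg}=\gA_x$, the maps $f_x$ and $f_{kxg}$ have the same target. So we can set
\[
c_k(x,g)=f_x^{-1}\circ f_{kxg}\in H.
\]
Its restriction to $\gA$ is $e_x^{-1}\circ e_{kxg}=g$. The function $c_k(x,\cdot)$ is defined in $V[x]$ uniformly from $x$, $k$ and $\dot f$, which gives the name $\dot c_k$. It lies in $V$ by Fact \ref{basic}(a). Finally, the two sides of \eqref{square} are the products along the two paths in the square
\[
\xymatrix@C=6pc{
x\ar[r]^{c_l(x,g)}\ar[d]_{c_k(x,1)} & lxg\ar[d]^{c_k(lxg,h)}\\
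kx\ar[r]_-{c_l(kx,gh)} & (k+l)xgh
}
\]
and both equal $f_x^{-1}\circ f_{(k+l)xgh}$.
\end{proof}

We now choose $k$, $l$ and the generic function so that the variables in \eqref{square} separate.

\begin{proposition}\label{key}
Under the assumption of Lemma \ref{cocycle}, $\bfc$ has a lifting in $V$.
\end{proposition}

\begin{proof}
We begin with three choices, all made in $V$.

\smallskip\noindent
\emph{The choice of $k$.} Fix $L\subseteq\Lambda$ of size $\lambda^+$. For each $l\in L$, take a maximal antichain of conditions deciding the whole function $\dot c_l$. By Fact \ref{basic}(b), some subgroup $E\leq\Lambda$ of size at most $2^\lambda$ contains $L$ and the domains of all these conditions. Thus:
\begin{equation}\label{local}
\text{for $l\in L$ and generic $y$, the function $c_l(y,\cdot)$ depends only on $y\rest E$.}
\end{equation}
Choose $k\in\Lambda\setminus E$, so that $E\cap(k+E)=\emptyset$.

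\smallskip\noindent
\emph{The choice of $p$.} For $h\in G$, let $t_h$ be the multiplier equal to $h^{-1}$ on $k+E$ and to $1$ elsewhere. The conditions $p$ such that $pt_h$ decides $\dot c_k$ form a dense open set. By Fact \ref{basic}(a), one condition $p$ works for every $h$. Define $\beta:G\to H$ by
\[
pt_h\Vdash\dot c_k(h)=\beta(h).
\]
Then $\beta\in V$ and $\varphi(\beta(h))=h$.

\smallskip\noindent
\emph{The choice of $l$.} Let $S=\dom(p)$. There are at most $\lambda$ differences of elements of $S$, so we can choose $l\in L$ with $S\cap(l+S)=\emptyset$.

\smallskip
As $S$ and $l+S$ are disjoint, there is a generic $x$ such that
\[
x(i)=x(l+i)=p(i)\quad\text{for all }i\in S.
\]
Keep $x$ fixed. For $g,h\in G$, define $y=y_{g,h}$ by
\[
y(i)=\begin{cases}
x(i)&\text{if }i\notin l+S,\\
x(i)\,g^{-1}&\text{if }i\in(l+S)\setminus(k+E),\\
x(i)\,(gh)^{-1}&\text{if }i\in(l+S)\cap(k+E).
\end{cases}
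\]
This is $x$ times a multiplier from $V$, so it is generic. Let us see how the four factors of \eqref{square}, taken at $y$, depend on $(g,h)$.
\begin{enumerate}
\item[(i)] As $E$ misses $k+E$, the function $y\rest E$ depends only on $g$. By \eqref{local}, we may write $c_l(y,g)=\alpha(g)$.
\item[(ii)] For $i\in S$, we have $(lyg)(i)=y(l+i)g=p(i)t_h(l+i)=p(i)t_h(i)$, where the last equality holds because $l\in E$. So $lyg$ extends $pt_h$, and $c_k(lyg,h)=\beta(h)$.
\item[(iii)] As $S$ misses $l+S$, the function $y$ extends $p=pt_1$. So $c_k(y,1)=\beta(1)$.
\item[(iv)] The function $(ky)\rest E$ is determined by $y\rest(k+E)$, which depends only on $gh$. By \eqref{local}, we may write $c_l(ky,gh)=\gamma(gh)$.
\end{enumerate}
Therefore
\[
\alpha(g)\beta(h)=\beta(1)\gamma(gh)\quad\text{for all }g,h\in G.
\]
Put $\psi(h)=\beta(h)\beta(1)^{-1}$. Then $\psi\in V$ and $\varphi\circ\psi=\id_G$. Comparing the pairs $(g,h)$ and $(gh,1)$ gives $\alpha(gh)=\alpha(g)\psi(h)$. Hence
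\[
\alpha(1)\psi(gh)=\alpha(gh)=\alpha(g)\psi(h)=\alpha(1)\psi(g)\psi(h),
\]
and $\psi$ is a homomorphism.
\end{proof}

We obtain Theorem \ref{main} in the following slightly stronger form.

\begin{theorem}\label{strong}
Let $\bfc$ be a weak uni-construction problem without a lifting, and let $\chi$ be a cardinal. Take $\bbP$ as in Hypothesis \ref{hyp}, with $\lambda\geq\chi$. Then in every $\bbP$-extension, no solution of $\bfc$ is definable from a parameter in $V$. In particular, $\bfc$ has no $\chi$-solution there.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{key}. Each member of $\cH(\chi)$ of the extension is coded by a subset of $\lambda$, so it belongs to $V$ by Fact \ref{basic}(a).
\end{proof}

\section{A global naturality result}

In this section we prove Theorem \ref{global}. Assume GCH in $V$. Let $N$ be a generic extension of $V$ by the Easton product of the Cohen forcings $\Add(\kappa,\kappa^+)$, where $\kappa$ ranges over the regular cardinals. Let $N_\lambda$ be the extension by the factors with $\kappa\leq\lambda$. We use the standard properties of this model; see \cite{Ea} or \cite[Theorem 15.18 and its proof]{Je}.

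\begin{fact}\label{easton}
\begin{enumerate}
\item[(a)] $N$ satisfies $\text{ZFC}+\text{GCH}$ and has the same cofinalities as $V$. This remains true if one factor is omitted.
\item[(b)] Every set of $N$ lies in some $N_\lambda$.
\item[(c)] If $\lambda$ is regular, every $\lambda$-sequence of ordinals of $N$ lies in $N_\lambda$.
\end{enumerate}
\end{fact}

We shall view one factor as added last, and apply \S 3 to it. This factor is computed in $V$, whereas $G$ need not belong to $V$. The next lemma replaces $G$ by a subgroup of a group from $V$. Its proof uses a familiar commutator trick in wreath products; compare \cite{NN}.

\begin{lemma}\label{cover}
In $N$, let $\varphi:H\twoheadrightarrow G$ be a surjective homomorphism. There are an infinite group $U\in V$ and, in $N$, a subgroup $\Gamma\leq U$ and a homomorphism $\pi:\Gamma\to G$ with the following property. If $\varphi\circ\rho=\pi$ for some homomorphism $\rho:\Gamma\to H$ in $N$, then $\varphi$ has a lifting in $N$.
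\end{lemma}

\begin{proof}
Take an infinite cardinal $\nu>|H|$. In $V$, let $\Phi$ be the free group and $Z$ the free abelian group on $\nu$ generators. Still in $V$, form $U=\Phi^Z\rtimes Z$, where $(zsz^{-1})(u)=s(u+z)$ for $s\in\Phi^Z$ and $u,z\in Z$. In $N$, choose a surjective homomorphism $\pi_0:\Phi\to G$. Let $\Gamma$ consist of those $sz\in U$ for which $\pi_0\circ s$ is constant, and let $\pi(sz)$ be that constant. Then $\Gamma$ is a subgroup and $\pi$ is a homomorphism. Moreover, $\Gamma$ contains $Z$, it contains $\Phi$ as the constant functions, and $\pi\rest\Phi=\pi_0$.

Let $\rho$ be given. Since $|Z|>|H|$, there is a nonzero $z\in Z$ with $\rho(z)=1$. As $z$ has infinite order, there is $m:Z\to\bbZ$ in $V$ with $m(u+z)=m(u)+1$ for all $u$. For $n\in\ker\pi_0$, the function $s(u)=n^{m(u)}$ lies in $V$ and satisfies $\pi_0\circ s=1$, so $s\in\Gamma$. Now $zsz^{-1}s^{-1}=n$, whence $\rho(n)=1$. Thus $\rho\rest\Phi=\psi\circ\pi_0$ for a homomorphism $\psi:G\to H$. From $\varphi\circ\psi\circ\pi_0=\pi_0$ we see that $\psi$ is a lifting.
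\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
In $N$, let $\bfc=\langle\gB,\gA,H,G,\varphi\rangle$ have a solution definable from $\bfp$. Take $U,\Gamma,\pi$ from Lemma \ref{cover}. Choose a regular $\lambda\geq|U|,|\gB|,|H|$ with $\bfc,\bfp,\Gamma,\pi\in N_\lambda$. In $V$, let $\Lambda$ be an abelian group of size $\lambda^{++}=(2^\lambda)^+$, and let
\[
\bbP=\Fn(\Lambda,U,\lambda^+)^V.
\]
Grouping coordinates into blocks of size $\lambda$ shows that, in $V$, both $\bbP$ and $\Add(\lambda^+,\lambda^{++})$ have a dense subset isomorphic to $\Fn(\lambda^{++},2^\lambda,\lambda^+)$. So, by the product lemma, $N$ is a $\bbP$-generic extension of the model $W\supseteq N_\lambda$ obtained by omitting the factor at $\lambda^+$.

\begin{claim}
Fact \ref{basic} holds for $\bbP$ over $W$.
\end{claim}

\begin{proof}
Clause (c) follows by shifting, as before. An antichain of $\bbP$ in $W$ is an antichain of $\Fn(\Lambda,U,\lambda^+)^W$, which gives (b). By Fact \ref{easton}(c), the extension $N$ adds no $\lambda$-sequence of ordinals to $W$. By homogeneity, no $\bbP$-extension of $W$ does. Since $\bbP$ is separative, this is equivalent to (a).
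\end{proof}

Now carry out the arguments of \S 3 over $W$. Generic functions take values in $U$, while $g$ and $h$ range over $\Gamma$ and act on $\gA$ through $\pi$. Explicitly, put
\[
e_x(a)=\{(kxg,\,\pi(g)^{-1}(a)):k\in\Lambda,\ g\in\Gamma\}.
\]
The proof of Lemma \ref{copy} shows that $e_x$ is injective and $e_{lxh}=e_x\circ\pi(h)$. The proof of Lemma \ref{cocycle} gives names for functions $c_k(x,\cdot):\Gamma\to H$ in $W$ which satisfy \eqref{square} and $\varphi(c_k(x,g))=\pi(g)$.

The one additional requirement is that the multipliers lie in $V$, so that they act on $\bbP$. The constant ones do, since $\Gamma\subseteq U$. For the others, note that $\lambda^{++}$ is regular in $W$. Hence each subset of $\Lambda$ of size $\lambda^+$ in $W$ is bounded in a fixed enumeration of $\Lambda$ from $V$ of order type $\lambda^{++}$. We may therefore take the subgroup $E$ of Proposition \ref{key} in $V$. Also $S=\dom(p)\in V$. Each multiplier in that proof is then constant on the pieces of a finite partition of $\Lambda$ belonging to $V$, so it lies in $V$.

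The proof of Proposition \ref{key} now yields a homomorphism $\rho:\Gamma\to H$ in $W$, namely $\rho(h)=\beta(h)\beta(1)^{-1}$, with $\varphi\circ\rho=\pi$. By Lemma \ref{cover}, $\bfc$ has a lifting in $N$.
\end{proof}

\begin{remark}
In a construction in the sense of \cite{HS2}, the domain is closed under isomorphism, and isomorphisms between the given structures extend to the constructed ones. So a uniformisation restricts to a solution on each isomorphism type. It follows that in $N$ every uniformisable construction is natural, whatever its size and parameters.
\end{remark}

\section{On uniformity}

We close with the statement of \cite[Theorems 1.5 and 5.1]{AGS}. Definability is understood in the language of set theory, as in the problems of \cite{HS1} which that statement addresses.
\begin{enumerate}
\item[(U)] Let $\mathcal K$ be a class of two-sorted models in a fixed vocabulary, definable from $\bfp$, whose restriction maps all have liftings. Then some class function $F$ definable from $\bfp$ assigns to each $\gA\in\{\sort_1(\gB):\gB\in\mathcal K\}$ a member of $\mathcal K$ with first sort $\gA$.
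\end{enumerate}
This holds in the constructible universe, where one can select the least candidate. However, the rigidification device of Hodges and Shelah (see \S 3 of the arXiv version of \cite{HS2}) shows that it is not a theorem of ZFC.

\begin{proposition}
Statement {\rm (U)} fails in a set forcing extension of $V$, for a class $\mathcal K$ definable without parameters. In the model $N$ of \S 4, no function $F$ as in {\rm (U)} for this class is definable from any set parameter.
\end{proposition}

\begin{proof}
Let $\gB$ have the pure set $\bbZ/2\bbZ$ as its first sort and $\bbZ/4\bbZ$ with the successor function as its second sort, linked by reduction modulo $2$. Its restriction map is the surjection $\bbZ/4\bbZ\to\bbZ/2\bbZ$, so the resulting problem $\bfc$ has no lifting.

For a two-element set $X$, let $\gA^X$ be the transitive closure of $X$, equipped with the membership relation and a predicate for $X$. This model is rigid. Let $\mathcal K$ consist of all two-sorted models obtained from an isomorphic copy of some $\gA^X$ by attaching a second sort which, together with the two distinguished points, forms a copy of $\gB$. This class is definable without parameters. Its members have rigid first sorts, so their restriction maps have liftings.

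Suppose $F$ is as in (U). Given $X$, cut down the first sort of $F(\gA^X)$ to the pure set $X$. This defines a solution of $\bfc$ from the same parameters as $F$. The two assertions now follow from Theorems \ref{strong} and \ref{global}.
\end{proof}

The class $\mathcal K$ is closed under isomorphism, and every isomorphism between the first sorts of two of its members extends to those members. So adding these hypotheses does not make (U) provable.

\end{document}
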